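\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\E{\mathcal{E}}
\def\OO{\mathcal{O}}
\def\ZZ{\mathcal{Z}}
\def\V{\mathcal{V}}
\def\U{\mathcal{U}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\one{\mathbf{1}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title{Realization theorem for the matrices of\\ invertible substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which integer linear maps come from primitive invertible
substitutions, on alphabets of arbitrary size, up to a block whose eigenvalues
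are roots of unity. The only constraints are a determinant $\pm1$ and a
dominant positive eigenvalue. The substitution can always be chosen to be a
composition of permutations and Fibonacci substitutions, and to be a fully
irreducible, atoroidal automorphism of the free group. This classifies the
spectra of primitive invertible substitutions up to roots of unity, and their
frequency modules up to scaling. The additional block cannot be avoided, even
by taking powers: some positive matrix of $\SL_3(\Z)$ has no positive power
conjugate to the matrix of an invertible substitution.
\end{abstract}

\section{Introduction}

A substitution is invertible when it extends to an automorphism of the free
group. Such substitutions are studied in symbolic dynamics and as models of
quasicrystals \cite{PF}, and in group theory under the name of positive
automorphisms. The growth of words, the frequencies of letters and the lengths
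of tiles are all read from the matrix of a substitution. A basic problem is
therefore to know which matrices come from invertible ones.

On two letters, every non-negative matrix of determinant $\pm1$ does, and the
invertible substitutions themselves were described by Wen and Wen \cite{WW}.
On three letters some such matrices do not occur \cite{WZ}. Tan, Wen and Zhang
\cite{TWZ} proved that those which occur are the products of non-negative
elementary matrices (Theorem \ref{twz} below). This criterion fails on four
letters (Example \ref{four}). Nor does it say which eigenvalues, eigenvectors
or conjugacy classes are possible.

Without invertibility these questions are classical. Lind \cite{Li} found the
possible spectral radii of primitive integer matrices. Kim, Ormes and Roush
\cite{KOR} found their non-zero spectra, proving the integer case of a
conjecture of Boyle and Handelman \cite{BH}. That theorem allows zero
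eigenvalues to be added, so it does not produce automorphisms.

For automorphisms, Thurston \cite{Th} realized every weak Perron number as a
growth rate. He also stated, with a sketch of proof, a description of the pairs
of growth rates of a ``bipositive'' automorphism and of its inverse. These
statements do not prescribe the rest of the spectrum. Silver and Williams
\cite[Section 5]{SW} deduced from \cite{KOR} that every irreducible Perron
polynomial, multiplied by cyclotomic factors, governs the word lengths of some
positive endomorphism of a free group. They asked whether an automorphism can
be used.

We show here that, when roots of unity are disregarded, invertibility imposes
nothing beyond the value of the determinant (Theorem \ref{main}). This holds
for the integral conjugacy class of the matrix, and not only for its spectrum,
and no power has to be taken. It answers the question of Silver and Williams
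for every polynomial with constant term $\pm1$, that is, whenever a positive
automorphism could exist. We then show that without the roots of unity there
is a further obstruction, which is arithmetic rather than spectral and which
survives all powers (Theorem \ref{sharp}).

\section{Preliminaries and notations}

Let $A$ be a finite alphabet with at least two letters, $A^*$ the free monoid
and $\Gamma_A$ the free group on $A$. A substitution is an endomorphism
$\sigma$ of $A^*$. The entry $(x,y)$ of its matrix $M_\sigma$ counts the
occurrences of $x$ in $\sigma(y)$. Inequalities between matrices or vectors are
meant entry by entry. The substitution is \emph{primitive} if $M_\sigma^k>0$
for some $k$. Its \emph{letter frequencies} are then the entries of the positive
right eigenvector of $M_\sigma$ with sum $1$. We call the subgroup of $\R$ that
they generate the \emph{frequency module}.

\bigskip
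\noindent{\bf $\bullet$ Simple substitutions}

\medskip
A \emph{Fibonacci substitution} sends one letter $x$ to $xy$ or to $yx$, where
$y\ne x$, and fixes the other letters. As in \cite{TWZ}, a composition of
Fibonacci substitutions and permutations is called \emph{simple}. Simple
substitutions are invertible. Their matrices form the monoid $\E$ generated by
the permutation matrices and the matrices $I+e_{ij}$, $i\ne j$.

\begin{thm}[\cite{TWZ}]\label{twz}
The matrix of an invertible substitution on three letters belongs to $\E$.
\end{thm}

\begin{example}\label{four}
Let $\sigma$ send $a,b,c,d$ to $dda,\ ca,\ db,\ cb$. Its image in $\Gamma_A$
contains $ddc^{-1}$ and $dc^{-1}$, hence all four letters, so $\sigma$ is
invertible. No column of $M_\sigma$ is $\ge$ another one, whereas every matrix
of $\E$ other than a permutation has two such columns. Thus $M_\sigma\notin\E$.
\end{example}

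\noindent{\bf $\bullet$ Fully irreducible automorphisms}

\medskip
An automorphism of $\Gamma_A$ is \emph{atoroidal} if none of its positive powers
fixes a non-trivial conjugacy class. It is \emph{fully irreducible} if none of
them fixes the conjugacy class of a proper non-trivial free factor.

The \emph{Whitehead graph} of $\sigma$ has two vertices $x^-,x^+$ for each
letter $x$, and an edge from $x^-$ to $y^+$ whenever $xy$ occurs in the image of
a letter under a power of $\sigma$. An invertible substitution is a train track
map on a wedge of circles, so the following is a special case of
\cite[Proposition 4.4]{Ka}.

\begin{thm}[Kapovich]\label{kap}
A primitive invertible substitution on at least three letters which is
atoroidal and has a connected Whitehead graph is fully irreducible.
\end{thm}

\noindent{\bf $\bullet$ Perron matrices and realization}

\medskip
A monic integer polynomial is \emph{Perron} if it has a simple real root
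$\lambda>1$ which exceeds the moduli of its other roots. An integer matrix is
Perron if its characteristic polynomial is. Its entries may have any sign. We
call an integer polynomial \emph{cyclotomic} if its leading coefficient is
$\pm1$ and all its roots are roots of unity. It need not be irreducible.

\begin{definition}
A substitution $\sigma$ \emph{realizes} a square integer matrix $M$ if
$M_\sigma$ is conjugate over $\Z$ to a matrix
$$\begin{pmatrix}M&*\\0&Q\end{pmatrix},$$
where all the eigenvalues of $Q$ are roots of unity. The block $Q$ may be
absent.
\end{definition}

\section{Main theorems}

\begin{thm}\label{main}
Let $M$ be a square integer matrix of spectral radius greater than $1$. The
following are equivalent.

(1) $M$ is Perron and $\det M=\pm1$.

(2) $M$ is realized by a primitive invertible substitution.

(3) $M$ is realized by a primitive simple substitution which is atoroidal and
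fully irreducible.
\end{thm}

The first consequence concerns spectra. Its last sentence addresses the question
of \cite{SW} mentioned in the introduction.

\begin{cor}\label{spec}
Let $p$ be a Perron polynomial. There is a primitive invertible substitution
$\sigma$ whose characteristic polynomial is $p$ times a cyclotomic polynomial if
and only if $p(0)=\pm1$. In that case, if $p$ is irreducible, then for every
letter $x$ the minimal recurrence polynomial of the sequence $|\sigma^k(x)|$ is
$p$ times a cyclotomic polynomial.
\end{cor}

On two letters, Lagrange's theorem on periodic continued fractions shows that
the frequency modules are, up to scaling, the lattices of the real quadratic
fields. The second consequence extends this to all degrees. By a \emph{lattice}
of a number field we mean the subgroup generated by a basis over $\Q$.

\begin{cor}\label{freq}
Up to multiplication by a real number, the frequency modules of primitive
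invertible substitutions are exactly the lattices of the real number fields of
degree at least $2$. Each of them is obtained from a substitution with only one
eigenvalue outside the closed unit disc.
\end{cor}

\begin{example}
The roots of Lehmer's polynomial
$t^{10}+t^9-t^7-t^6-t^5-t^4-t^3+t+1$ have sum $-1$. So they are not the spectrum
of a non-negative matrix, even together with zeros. Together with suitable roots
of unity, they are the spectrum of a primitive invertible substitution.
\end{example}

Obstructions of this kind disappear when $M$ is replaced by a power. One may
hope that the block $Q$ then becomes unnecessary. This is true for the spectrum
and false for the conjugacy class.

\begin{thm}\label{sharp}
(1) Let $M\in\GL_n(\Z)$ be Perron. For every large $k$, the characteristic
polynomial of $M^k$ is that of a primitive simple substitution on $n$ letters.

(2) There is a matrix $M\in\SL_3(\Z)$ with positive entries such that no power
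$M^k$, $k\ge1$, is conjugate in $\GL_3(\Z)$ to the matrix of an invertible
substitution. Its dominant eigenvalue can be taken in any given totally real
cubic field.
\end{thm}

\begin{rmk}
We give no bound for the number of letters in Theorem \ref{main}, and we do not
claim that the block $*$ can be taken to be zero. We do not know whether, in
every degree, Corollary \ref{freq} holds with as many letters as the degree of
the field.
\end{rmk}

\section{Proofs}

As in \cite{KOR}, we encode a large integer matrix by a small polynomial matrix
$I-\sum_{d=1}^TP_dt^d$. We need the coefficients $P_d$ to be non-negative and,
for invertibility, the last one to be unitriangular. It is easy to make $I-tM$
have the right signs by multiplying it by a power series (Lemma \ref{base}). We
approximate this series by a polynomial matrix with cyclotomic determinant
(Lemma \ref{dense}). The error is then absorbed by a correction of rank one,
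which adds only cyclotomic factors to the determinant (Proposition \ref{poly}).

\medskip
Let $0<R<1$. Denote by $\OO$ the ring of real power series with radius of
convergence greater than $R$, and by $\ZZ$ the subring of series with integer
coefficients. We write $f_d$ for the coefficient of $t^d$ in $f$, and
$\|f\|=\sum|f_d|R^d$. This norm is submultiplicative. The norm of a matrix is
the largest norm of its entries.

For $f\ne0$, let $\omega(f)$ be the number of zeros of $f$ in the disc
$|t|\le R$, with multiplicity. Then $f\in\OO$ is a unit if and only if
$\omega(f)=0$, and $f\in\ZZ$ is a unit of $\ZZ$ if and only if moreover
$f(0)=\pm1$. The ring $\ZZ$ was studied by Harbater \cite{Har}. The idea of
rounding a series by means of a zero-free factor, used in the next proof, is
his.

\begin{lem}\label{div}
Let $a,b\in\ZZ$ with $a(0)=\pm1$ and $b\notin a\ZZ$. There is $b'\in b+a\ZZ$
such that $b'(0)=\pm1$ and $\omega(b')<\omega(a)$.
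\end{lem}

\begin{proof}
Since $1/a\in\Z[[t]]$, we have $a\OO\cap\ZZ=a\ZZ$. In particular $b\notin a\OO$.
Up to a unit of $\OO$, $a$ is a real polynomial of degree $\omega(a)$ with all
its roots in $0<|t|\le R$. Hence $t$ is invertible modulo $a\OO$, and every
$f\in\OO$ is congruent to a unique real polynomial $\bar f$ of degree less than
$\omega(a)$.

Write $\bar b=t^jq$ with $q(0)\ne0$. If $f$ is an inverse of $t^j$ modulo $a$,
then $\overline{bf}=q$. So the linear form $f\mapsto\overline{bf}(0)$ is not
zero. Every $f\in\OO$ is a difference of two units, namely $(f+C)-C$ with $C$ a
large constant. Therefore $\overline{bu}(0)\ne0$ for some unit $u$. For a
suitable real number $c$, the series
$$f=u^{-1}\,\overline{bu}\,\exp(ca)$$
satisfies $f(0)=\pm1$. It is congruent to $b$, and $\omega(f)<\omega(a)$.

Now let $b'=f\exp(ae)$, where $e=\sum_{d\ge1}e_dt^d$. The coefficient $b'_d$ is
$\pm e_d$ plus a function of $e_1,\dots,e_{d-1}$. So the numbers $e_d\in[0,1)$
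can be chosen in turn to make all the $b'_d$ integers. As $R<1$ we have
$e\in\OO$. Thus $b'\in\ZZ$, $\omega(b')=\omega(f)$ and
$b'-b\in a\OO\cap\ZZ=a\ZZ$.
\end{proof}

The leading coefficient of a polynomial matrix $\sum V_dt^d$ is the last
non-zero matrix $V_d$.

\begin{lem}\label{dense}
Let $U\in\GL_n(\ZZ)$, $L\in\GL_n(\Z)$ and $\varepsilon>0$. There are matrices
$V$ over $\Z[t]$, of arbitrarily large degree, with leading coefficient $L$ and
cyclotomic determinant, such that $\|V-U\|<\varepsilon$.
\end{lem}

\begin{proof}
We first check that $U$ is a product of transvections $I+xe_{ij}$ ($x\in\ZZ$,
$i\ne j$) and of invertible diagonal matrices. Permutation matrices are such
products. Since $U(0)\in\GL_n(\Z)$, integer row operations give a corner entry
$a$ with $a(0)=\pm1$. If another entry of the first column is not in $a\ZZ$,
Lemma \ref{div} and an exchange of rows decrease $\omega(a)$ and keep
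$a(0)=\pm1$. So eventually $a$ divides the first column, and it is then a unit.
We clear the first column and the first row, and continue by induction on $n$.

Let $\V$ be the set of matrices over $\Z[t]$ with leading coefficient in
$\GL_n(\Z)$ and cyclotomic determinant. It is a monoid, and so is its closure
$\overline\V$ among the matrices over $\ZZ$.

A transvection $I+xe_{ij}$ is the limit of the matrices
$(1-t^N)I+\sum_{d<N}x_dt^de_{ij}$, which belong to $\V$. If $f$ is cyclotomic,
then $\mathrm{diag}(f,1,\dots,1)$ is the limit of
$$\mathrm{diag}\bigl((1-t^N)f,\ 1-t^{N+\deg f},\dots,1-t^{N+\deg f}\bigr)\in\V,$$
and likewise for the other diagonal positions.

Next, every unit $u$ of $\ZZ$ is a limit of cyclotomic polynomials. We may
suppose $u(0)=1$ and write formally $u=\prod_{j\ge1}(1-t^j)^{o_j}$ with
$o_j\in\Z$. The coefficients $l_d$ of $\log u$ are $O(R_1^{-d})$ for some
$R_1\in(R,1)$, and $-dl_d=\sum_{j\mid d}jo_j$. By M\"obius inversion,
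$o_j=O(jR_1^{-j})$. Hence $\sum|o_j|\,\|\log(1-t^j)\|<\infty$, and the product
converges in norm. It remains to note that $(1-t^j)^{-1}$ is the limit of
$(1-t^{jN})/(1-t^j)$.

We conclude that $U\in\overline\V$. Finally, if $E\in\GL_n(\Z)$ is a
transvection or is diagonal, then $I+t^NE$ belongs to $\V$ and tends to $I$.
These matrices $E$ generate $\GL_n(\Z)$ as a monoid. So finitely many such
factors adjust the leading coefficient and make the degree as large as we wish.
\end{proof}

The next lemma goes back to Handelman \cite{Han}. We include a proof.

\begin{lem}\label{pos}
A Perron matrix $M\in\GL_n(\Z)$ is conjugate in $\GL_n(\Z)$ to one whose
dominant eigenvalue $\lambda$ has a positive right eigenvector $h$ and a positive
left eigenvector $v$. For such a matrix, $\lambda^{-d}M^d$ tends to a positive
matrix.
\end{lem}

\begin{proof}
Since $\lambda$ is simple, we may suppose $vh>0$. Choose a basis of $\Z^n$ in
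which $v>0$. The unit $\lambda>1$ is irrational, so $h$ is not a multiple of a
rational vector. After a permutation, $h_1$ and $h_2$ are independent over $\Q$.

For $i\ge3$, add to $h_i$ an integer combination of $h_1$ and $h_2$ which makes
it positive and small. This change of basis does not alter $v_3,\dots,v_n$, so
we obtain $v_1h_1+v_2h_2>0$. By the theory of continued fractions, $(h_1,h_2)$
is interior to arbitrarily narrow cones spanned by bases of $\Z^2$. The form
$(v_1,v_2)$ is positive on such a basis if the cone is narrow enough. Using this
basis for the first two coordinates makes $h$ and $v$ positive. Finally,
$\lambda^{-d}M^d$ tends to $hv/(vh)$.
\end{proof}

Until the end of the proof of Proposition \ref{poly}, $M$ is a Perron matrix of
$\GL_n(\Z)$ with $h>0$ and $v>0$, and $X=I-tM$.

\begin{lem}\label{base}
There are $R\in(1/\lambda,1)$ and $U=\sum U_dt^d\in\GL_n(\ZZ)$ such that
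$$UX=I-G,\qquad G=\sum_{d\ge1}G_dt^d,\qquad G_d\ge0,\qquad vG(1/\lambda)=v,$$
and such that all the entries of $G_d$ and of $U_dM$ tend to $+\infty$.
\end{lem}

\begin{proof}
Choose $l$ with $M^{l+1}>M^l>0$. For a large integer $p$, put $U_d=M^d$ if $d<p$
and $U_d=dM^l$ if $d\ge p$. The series $U$ converges for $|t|<1$ and commutes
with $X$. We have $G_d=U_{d-1}M-U_d$, that is,
$$G_d=0\ \ (d<p),\quad G_p=M^p-pM^l,\quad G_d=d(M^{l+1}-M^l)-M^{l+1}\ \ (d>p).$$
If $p$ is large, then $G_d>0$ for all $d\ge p$. As $X(1/\lambda)$ annihilates
$h$ and $v$, the positive matrix $G(1/\lambda)$ fixes them both. So its spectral
radius is $1$.

It remains to see that $U(t)$ is invertible for $|t|\le1/\lambda$, for it is
then invertible on a slightly larger disc. If $t\ne1/\lambda$, each entry of
$G(t)$ has modulus strictly less than the corresponding entry of $G(1/\lambda)$,
because $G_p$ and $G_{p+1}$ are positive. Then $I-G(t)$ is invertible, and so is
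$U(t)$. A vector in the kernel of $U(1/\lambda)$ is fixed by $G(1/\lambda)$, so
it is a multiple of $h$. But $U(1/\lambda)h$ is a positive multiple of $h$.
\end{proof}

Let $r=n+1$. Let $\one$ be the row $(1,\dots,1)$ of length $n$, and let $J$ be
the $r\times n$ matrix obtained by placing the row $\one$ below the identity
matrix.

\begin{prp}\label{poly}
For arbitrarily large $T$, there is an $r\times r$ matrix
$D=I-\sum_{d=1}^TP_dt^d$ over $\Z[t]$ such that:

(i) all the $P_d$ are non-negative, $P_T$ is lower unitriangular, and the
entries of $P_{T-1}$, $P_{T-2}$, $P_{T-3}$ are at least $T^2$;

(ii) $\det D$ is $\det X$ times a cyclotomic polynomial;

(iii) $DJ=HX$ for some $r\times n$ matrix $H$ over $\Z[t]$.
\end{prp}

\begin{proof}
Take $R$, $U$ and $G$ from Lemma \ref{base}. Put $\nu=1/R$, and fix $\mu$ with
$1<\nu<\mu<\lambda$.

\medskip
\noindent\textsl{Step 1. Choice of constants.}
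We have $vG(1/\mu)>vG(1/\lambda)=v$. This strict inequality persists when the
series is truncated far enough and $v$ is replaced by a nearby rational row.
After scaling, we get an integer $k_0$ and a positive integer row $\eta$ such
that
\begin{equation}\label{growth}
\sum_{i=1}^{k_0}\mu^{-i}\,\eta G_i\ \ge\ \xi+\one,
\qquad\text{where }\xi=\eta+\one .
\end{equation}
Let $|\xi|$ be the sum of the entries of $\xi$. Put
$\gamma_i=\lceil C\nu^i\rceil$ for $i\ge0$, with $C\ge1$ and $C(\mu-\nu)\ge1$.
Then
$$\nu^i\le\gamma_i\le\gamma_{i+1}\le\mu\gamma_i .$$
Put $K=|\xi|\gamma_{k_0}$. Choose $s\ge1$ so that all the entries of $G_d$ are
at least $|\xi|K$ for $d\ge s$.

\medskip
\noindent\textsl{Step 2. An approximate solution.}
For a large integer $k>k_0$, define
$$\chi=1+t^k,\qquad U^{(k)}=\sum_{d<k}U_dt^d,\qquad
z=\eta\,U^{(k)}X+\chi\one .$$
Thus $z$ is a row of polynomials, and
\begin{equation}\label{z}
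-z=-\xi+\sum_{i=1}^{k-1}\eta G_i\,t^i+a\,t^k,\qquad
a=\eta U_{k-1}M-\one\ \ge\ \one .
\end{equation}
By Lemma \ref{dense}, take $V$ close to $U$, of large degree $m-1$, with
cyclotomic determinant and leading coefficient $-M^{-1}$. Put
$\varphi=1+t^{m-k}$ and
$$B=\begin{pmatrix}VX&0\\ \xi VX-\varphi z&\varphi\chi\end{pmatrix},\qquad
B^*=\begin{pmatrix}I-G&0\\-\one G&1\end{pmatrix}.$$
The matrix $B$ has degree $m$, and its leading coefficient is lower
unitriangular, with last row $(\xi+a,1)$. Moreover
\begin{equation}\label{B}
\det B=\varphi\chi\det V\det X,\qquad
BJ=\begin{pmatrix}V\\ \xi V-\varphi\eta U^{(k)}\end{pmatrix}X,
\end{equation}
and $(\xi,-1)B=\varphi\zeta$, where $\zeta=(z,-\chi)$.

When $k\to\infty$, $V\to U$ and $m-k\to\infty$, the row $z$ tends to
$\eta(I-G)+\one$, and so $B$ tends to $B^*$. We may therefore fix $k$ and $V$
so that
$$\|B-B^*\|<\tfrac14\,\nu^{-s-k_0},\qquad m-k\ge\max(k_0,3),\qquad
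\gamma_{m-k}\ge2K .$$
The entries of $B_d-B^*_d$ are integers of absolute value less than
$\frac14\nu^{d-s-k_0}$. Hence
\begin{equation}\label{error}
B_d=B_d^*\ \ (d<s+k_0),\qquad
|(B_d-B_d^*)_{ij}|\le\tfrac14\gamma_{d-s}\ \ (d\ge s+k_0).
\end{equation}

\medskip
\noindent\textsl{Step 3. The correction.}
Let $N>m+s+k_0$ and $T=N+m$. Let $c$ be the column $(1,\dots,1,|\xi|)$ of length
$r$, and put $g=\sum_{d=s}^{N-1}\gamma_{d-s}t^d$. Define
$$D=\bigl((1-t^N)I+g\,c\,(\xi,-1)\bigr)B=(1-t^N)B+\varphi g\,c\,\zeta .$$
Since $(\xi,-1)c=0$, the factor in front of $B$ has determinant $(1-t^N)^r$.
So (ii) and (iii) follow from (\ref{B}). We have $D(0)=I$. The term
$\varphi gc\zeta$ has degree less than $T$, so $P_T=B_m$, which is non-negative
and lower unitriangular.

\medskip
\noindent\textsl{Step 4. The signs.}
Fix a column index $j$, and let $f=-g\zeta_j$. Then $f_d=0$ for $d<s$ and for
$d\ge N+k$. We claim that
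$$f_d\ \ge\ \begin{cases}
-K& (s\le d<s+k_0),\\
\gamma_{d-s}& (s+k_0\le d<N),\\
\gamma_{N-k-s}& (N\le d<N+k).
\end{cases}$$
For $j=r$ this is clear, since $f=(1+t^k)g$; in this case all the $f_d$ are
non-negative. For $j\le n$ we use (\ref{z}). The only negative contribution to
$f_d$ is $-\xi_jg_d$, which gives the first line. The second follows from
(\ref{growth}), because $g_{d-i}\ge\mu^{-i}g_d$ for $i\le k_0$. In the third
range $g_d=0$, so $f_d\ge g_{d-k}$.

Now let $F=\varphi f$, so that $F_d=f_d+f_{d-(m-k)}$. The second term can be
negative only if $m-k\le d-s<m-k+k_0$. For these $d$ we have $s+k_0\le d<N$ and
$\gamma_{d-s}\ge2K$. If $N\le d<T$, the first term is non-negative and the
second is at least $\gamma_{N-m-s}$. Hence $F_d=0$ for $d<s$, and
$$F_d\ \ge\ \begin{cases}
-K& (s\le d<s+k_0),\\
\frac12\gamma_{d-s}& (s+k_0\le d<N),\\
\gamma_{N-m-s}& (N\le d<T),
\end{cases}$$
with $F_d\ge0$ throughout if $j=r$.

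For $d\ge1$ we have
$$(P_d)_{ij}=-(B_d)_{ij}+(B_{d-N})_{ij}+c_iF_d,\qquad 1\le c_i\le|\xi| .$$
The matrices $-B_d^*$, $d\ge1$, are non-negative. For $d\ge s$, the entries of
their first $n$ columns are at least $|\xi|K$. By (\ref{error}), we get
$(P_d)_{ij}\ge0$ for $d<s+k_0$, and $(P_d)_{ij}\ge\frac14\gamma_{d-s}$ for
$s+k_0\le d<N$. Finally $B$ does not depend on $N$, so for $N\le d<T$ we have
$(P_d)_{ij}\ge\nu^{N-m-s}-O(1)$. This exceeds $T^2$ when $N$ is large, and (i)
follows since $m\ge3$.
\end{proof}

We now pass to substitutions. Given $D$ as in the proposition, let $A$ be the
set of pairs $(i,d)$ with $1\le i\le r$ and $1\le d\le T$. We call $d$ the
\emph{level} of the letter. For each $j$, let $W_j$ be a word containing each
letter $(i,d)$ exactly $(P_d)_{ij}$ times. Define
\begin{equation}\label{sigma}
\sigma(j,1)=W_j,\qquad \sigma(j,d)=(j,d-1)\quad(2\le d\le T).
\end{equation}

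\begin{lem}\label{real}
For any order of the letters in the words $W_j$, the substitution $\sigma$ is
simple and primitive, and it realizes $M$.
\end{lem}

\begin{proof}
Let $\tau_j$ send $(j,T)$ to $W_j$ and fix the other letters. As $W_j$ contains
$(j,T)$ exactly once, $\tau_j$ is a composition of Fibonacci substitutions. As
$W_j$ contains no $(i,T)$ with $i<j$, we have
$\sigma=\tau_1\circ\dots\circ\tau_r\circ\pi$, where the permutation $\pi$ lowers
the levels cyclically by one. So $\sigma$ is simple.

Every letter leads under iteration to some $(j,1)$. The image of $(j,1)$
contains $(j,T)$ and all the letters of levels $T-1$ and $T-2$. So the graph of
$M_\sigma$ is strongly connected and has cycles of lengths $T-1$ and $T-2$.
Hence $\sigma$ is primitive.

Write a vector of $\Z^A$ as $(y_1,\dots,y_T)$ with $y_d\in\Z^r$, and put
$y_{T+1}=0$. Then $(M_\sigma y)_d=P_dy_1+y_{d+1}$. This is a block companion
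matrix, so $\det(I-tM_\sigma)=\det D$. In (iii) we have $H_0=J$, and $\deg H<T$
because $M$ is invertible. Comparing coefficients gives $H_{d-1}M=P_dJ+H_d$ for
$1\le d\le T$. Therefore the map
$$\iota:\Z^n\to\Z^A,\qquad \iota(y)=(H_0y,\dots,H_{T-1}y),$$
satisfies $M_\sigma\iota=\iota M$. Its first $n$ rows form the identity matrix,
so it is injective and its image is a direct summand. By (ii), the eigenvalues
of $M_\sigma$ on the quotient are roots of unity.
\end{proof}

The order of the letters is chosen by the usual device of small cancellation
theory.

\begin{lem}\label{order}
If $T$ is large, the words $W_j$ can be ordered so that $\sigma$ is atoroidal
and fully irreducible.
\end{lem}

\begin{proof}
Here $r$ is fixed, and implied constants depend only on $r$. Let $\Omega$ be the
concatenation of all the words of length two in the letters of levels $T-1$ and
$T-2$. Its length is $8r^2$. Call \emph{markers} the $20r$ words
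$$(2,T-3)\,(1,T-3)^e\,(2,T-3),\qquad 8r^2<e\le8r^2+20r,$$
and name them $m_{j,i}$, with $1\le j\le r$ and $1\le i\le20$. By (i) we can
write
$$W_j=\Omega\,(j,T)\,\Omega\ m_{j,1}w_{j,1}\cdots m_{j,20}w_{j,20},$$
where the remaining copies of each letter are shared as evenly as possible among
the twenty words $w_{j,i}$. We sort each $w_{j,i}$ by decreasing level, and
within a level by increasing first index. It then begins at level $T$ or $T-1$.
We have $|w_{j,i}|\le|W_j|/20+rT$ and $|W_j|\ge T^2$.

For $0\le k\le T-3$, the word $\sigma^k(\Omega)$ contains all the words of length
two in the letters of levels $T-1-k$ and $T-2-k$. So all the vertices of level
less than $T$ lie in one component of the Whitehead graph. The factors
$\Omega(j,T)\Omega$ join the other vertices to it. By Theorem \ref{kap}, it
remains to show that $\sigma$ is atoroidal.

Consider the group
$$\Gamma_A\rtimes\Z=\langle A,\theta\mid\theta y\theta^{-1}=\sigma(y),\ y\in A\rangle .$$
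Put $x_i=(i,T)$ and eliminate the generators $(i,d)=\theta^{T-d}x_i\theta^{d-T}$.
There remain the generators $x_1,\dots,x_r,\theta$ and one relator $\rho_j$ for
each $j$. As a cyclic word, $\rho_j$ is obtained from $W_j\,(j,0)^{-1}$ as
follows: replace each symbol $(i,d)$ by $x_i$, and insert $\theta^{d-d'}$ between
consecutive symbols of levels $d$ and $d'$. This word is cyclically reduced. It
contains only one letter $x_i^{-1}$, and only $O(T)$ letters $\theta^{\pm1}$.

A factor $x_2x_1$ of $\rho_j$ comes from two consecutive letters $(2,d)(1,d)$.
These occur only inside a copy of $\Omega$ or at the start of a marker. Each copy
of $\Omega$ is shorter than a marker and is flanked by non-zero powers of
$\theta$. Hence each word $x_2x_1^ex_2$ given by a marker occurs exactly once in
the cyclic words $\rho_1^{\pm1},\dots,\rho_r^{\pm1}$.

Thus no piece of the presentation contains such a word or its inverse. A piece
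of $\rho_j$ therefore has length at most $|W_j|/20+O(T)$, which is less than
$|\rho_j|/6$ for large $T$. The presentation satisfies $C'(1/6)$, so the group is
hyperbolic and contains no copy of $\Z^2$ (see \cite{GH} and its appendix).
Now if $\sigma^k(w)=uwu^{-1}$ with $w\ne1$ and $k\ge1$, then $w$ and
$u^{-1}\theta^k$ generate such a copy. So $\sigma$ is atoroidal.
\end{proof}

The last lemma is needed only for Theorem \ref{sharp}. Let $\Lambda$ be a lattice
of a totally real cubic field. The three real embeddings make it a lattice of
$\R^3$, with coordinates $x,y,z$. There is $\kappa>0$ such that $|xyz|\ge\kappa$
on $\Lambda\setminus\{0\}$. Let $\U$ be the group of totally positive units
$u=(u_1,u_2,u_3)$ with $u\Lambda=\Lambda$. By Dirichlet's theorem, $\log\U$ is a
lattice in the plane of vectors with sum zero.

\begin{lem}\label{gap}
There is a constant $C$, depending only on $\Lambda$, with the following
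property. If $u\in\U$ satisfies $u_1>u_2>u_3$, and if the matrix of
multiplication by $u$ in some basis of $\Lambda$ belongs to $\E$, then
$$u_1/u_3\le(u_1/u_2)^C .$$
\end{lem}

\begin{proof}
All constants will depend only on $\Lambda$. Let $\beta_0$ be the given basis.
The matrix of $u$ is non-negative, and it is irreducible because its
characteristic polynomial is. The values of $x$ on $\beta_0$, and the coordinates
of $(1,0,0)$ in $\beta_0$, are its left and right eigenvectors for $u_1$. Their
product is $1$. Replacing $\beta_0$ by $-\beta_0$ if necessary, we may suppose
that both are positive.

We regard bases as unordered. The factorization of the matrix, repeated
periodically, gives bases $\beta_0,\beta_1,\dots$ with
$\beta_{j+p}=u^{-1}\beta_j$ for some $p$. Each is obtained from the preceding one
by subtracting one vector from another, and $x>0$ on all of them. Let $\Delta_j$
be the triangle whose vertices are the points $(y/x,z/x)$ of $\beta_j$. These
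triangles increase and contain $0$. Let $Y_j$ and $Z_j$ be the maxima of $|y/x|$
and $|z/x|$ on $\beta_j$. They are non-decreasing, and
\begin{equation}\label{rates}
Y_{j+p}=(u_1/u_2)Y_j,\qquad Z_{j+p}=(u_1/u_3)Z_j .
\end{equation}
Put $e_j=Y_jZ_j/\mathrm{area}(\Delta_j)$.

\medskip
\noindent\textsl{Step 1. Bases with $e_j$ bounded.}
Each vector of $\beta_j$ satisfies $x^3Y_jZ_j\ge\kappa$. The product of the three
values of $x$ is the covolume of $\Lambda$ divided by $2\,\mathrm{area}(\Delta_j)$.
It follows that on $\beta_j$
\begin{equation}\label{heights}
\kappa^{1/3}\le x\,(Y_jZ_j)^{1/3}\le C_0e_j .
\end{equation}
If $e_j\le8$, then $\beta_j$ lies in a box of bounded volume, centred at $0$ and
parallel to the axes. By Dirichlet's theorem, an element of $\U$ moves this box
into a fixed cube. So these bases lie in finitely many $\U$-orbits, taken from a
list which depends only on $\Lambda$. Let $q$ be the length of the list.

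Suppose that $e_j\le8$ and $\beta_{j'}=u'\beta_j$, with $u'\in\U$ and
$j<j'\le j+q$. Then $u'$ lies in a finite set depending only on $\Lambda$. It is
not $1$, since each subtraction decreases the sum of the values of $x$. So $u'$
is a cubic number and $u'_1\ne u'_2$. As $Y_{j'}\ge Y_j$, there is a constant
$\delta\in(0,1]$ such that
\begin{equation}\label{return}
Y_{j'}/Y_j=u_2'/u_1'\ge1+\delta .
\end{equation}

\noindent\textsl{Step 2. An alternative.}
Let $i<j$ and $w=Y_j/Y_i$. The triangle $\Delta_j$ contains $0$, a vertex of
$\Delta_i$ where $Y_i$ is attained, and a vertex of $\Delta_j$ where $Z_j$ is
attained. Hence $2\,\mathrm{area}(\Delta_j)\ge Y_iZ_j-Z_iY_j$, and so
\begin{equation}\label{alt}
Z_j\le2wZ_i\qquad\text{or}\qquad e_j\le4w .
\end{equation}
Suppose that $j=i+1$, and let the new vector be $b''=b-b'$. Then
$|z(b'')|\le Z_i\,(x(b'')+2x(b'))$. In the second case of (\ref{alt}), the ratio
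$x(b')/x(b'')$ is $O(w)$ by (\ref{heights}). So in both cases
\begin{equation}\label{step}
Z_{i+1}/Z_i\le C_1\,Y_{i+1}/Y_i ,
\end{equation}
with a constant $C_1\ge2$.

\medskip
\noindent\textsl{Step 3. Comparison of the growth rates.}
Given $i$, let $i'$ be the first index with $Y_{i'}\ge(1+\delta)Y_i$. The indices
$j$ with $i<j<i'$ and $Z_j>4Z_i$ are consecutive, and they satisfy $e_j\le8$ by
(\ref{alt}). There are at most $q$ of them. Otherwise two of the first $q+1$
would give bases in the same orbit, and (\ref{return}) would contradict the choice
of $i'$. By (\ref{step}),
$$Z_{i'}/Z_i\le4(2C_1)^qC_1\,Y_{i'}/Y_i\le(Y_{i'}/Y_i)^C$$
for a suitable constant $C$, since $Y_{i'}/Y_i\ge1+\delta$. Iterating from $i=0$,
we get $Z_j/Z_0\le(Y_j/Y_0)^C$ for infinitely many $j$. The lemma follows from
(\ref{rates}).
\end{proof}

\bigskip
\noindent\textbf{Proof of Theorem \ref{main}:}

\medskip
Clearly (3) implies (2). If (2) holds, then $\det M$ divides $\det M_\sigma=\pm1$.
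The matrices $M$ and $M_\sigma$ have the same eigenvalues of modulus greater than
$1$, so $M$ is Perron by the Perron--Frobenius theorem. Thus (2) implies (1).

Assume (1). Conjugate $M$ as in Lemma \ref{pos}, take $D$ from Proposition
\ref{poly} with $T$ large, and define $\sigma$ by (\ref{sigma}). Lemmas
\ref{real} and \ref{order} give (3).\hfill$\Box$

\bigskip
\noindent\textbf{Proof of Corollaries \ref{spec} and \ref{freq}:}

\medskip
The condition $p(0)=\pm1$ is necessary because $\det M_\sigma=\pm1$. If it holds,
apply Theorem \ref{main} to the companion matrix of $p$. The minimal recurrence
polynomial of $|\sigma^k(x)|$ divides the characteristic polynomial of
$M_\sigma$. It vanishes at the dominant root $\lambda$, since
$\lambda^{-k}|\sigma^k(x)|$ has a positive limit. So it is a multiple of $p$ when
$p$ is irreducible. This proves Corollary \ref{spec}.

The dominant eigenvalue $\lambda$ of a primitive invertible substitution is an
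irrational unit. The frequency module is a non-zero finitely generated subgroup
of $\Q(\lambda)$, stable under multiplication by $\lambda$. So it is a lattice of
this field.

Conversely, let $h$ be a column whose entries are a basis of a lattice $\Lambda$
in a real field of degree at least $2$. Dirichlet's theorem gives a unit
$\lambda>1$ with $\lambda\Lambda=\Lambda$ whose images under the other embeddings
have modulus less than $1$. Define the integer matrix $M$ by $Mh=\lambda h$. It
is Perron, of determinant $\pm1$, so a primitive invertible substitution $\sigma$
realizes it. The dominant eigenvector of $M_\sigma$ is the image of $(h,0)$ under
an invertible integer matrix. Its entries therefore generate $\Lambda$.
\hfill$\Box$

\bigskip
\noindent\textbf{Proof of Theorem \ref{sharp}:}

\medskip
(1) Let $\lambda$ be the dominant eigenvalue of $M$. Choose
$\alpha\in(1,\lambda)$ greater than the moduli of the other eigenvalues, and put
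$a=\lfloor\alpha^k\rfloor$. Write the characteristic polynomial of $M^k$ as
$$p(t)=p(0)+t\,q(t),\qquad q(t)=(t-a)^{n-1}-\sum_{j=1}^{n-1}c_j(t-a)^{j-1},$$
with $c_j\in\Z$ and $p(0)=\pm1$. As $k\to\infty$, the polynomial
$p(a+ax)/(\lambda^ka^{n-1})$ tends to $-(1+x)^{n-1}$. Hence
$q(a+ax)/(\lambda^ka^{n-2})$ tends to $-(1+x)^{n-2}$. So for large $k$ all the
$c_j$ are positive, and $a\ge2$.

In $\Z[t]/(p)$ put $f_0=1$, $f_1=t-1$, and $f_j=t(t-a)^{j-1}$ for $2\le j\le n$.
Then $f_0,\dots,f_{n-1}$ is a basis, and
$$tf_0=f_0+f_1,\quad tf_1=(a-1)(f_0+f_1)+f_2,\quad
tf_j=af_j+f_{j+1}\ \ (2\le j<n),$$
$$f_n=-p(0)f_0+c_1(f_0+f_1)+\sum_{j=2}^{n-1}c_jf_j .$$
So the matrix of multiplication by $t$ is non-negative and irreducible. It has a
positive diagonal entry, hence it is primitive.

Subtracting from each column in turn a non-negative multiple of the preceding
one, we obtain the columns $f_0+f_1,f_2,\dots,f_n$. Further subtractions reduce
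the last column to $f_0$ if $p(0)=-1$, and to $f_1$ if $p(0)=1$. Subtracting it
from the first column leaves a permutation matrix. Thus our matrix belongs to
$\E$, and it is the matrix of a simple substitution.

\medskip
(2) Take any lattice $\Lambda$ of the given field, and let $C$ be as in Lemma
\ref{gap}. The conditions
$$u_1>u_2>u_3,\qquad u_1/u_3>(u_1/u_2)^C$$
define a non-empty open cone in the plane spanned by $\log\U$. So they hold for
some $u\in\U$, and then for all its positive powers. By Lemma \ref{pos}, one of
these powers has a positive matrix $M\in\SL_3(\Z)$ in some basis of $\Lambda$.

Suppose that $M^k$ were conjugate in $\GL_3(\Z)$ to the matrix of an invertible
substitution. By Theorem \ref{twz}, a positive power of $u$ would then have its
matrix in $\E$ in some basis of $\Lambda$. This contradicts Lemma \ref{gap}.
\hfill$\Box$

\end{document}
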